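\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\CP{{\bf CP}}
\def\qi{{\bf i}}
\def\qj{{\bf j}}
\def\qk{{\bf k}}
\def\lk{{\rm lk}}
\def\ve{\varepsilon}
\def\hb{\hfill$\Box$\medskip}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}}

\title{Periodic solutions with prescribed minimal period for nonconvex
symmetric Hamiltonian systems in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Rabinowitz's minimal period conjecture for superquadratic
Hamiltonians on $\R^4$ that have star-shaped levels and whose group of
unitary and antiunitary symmetries is not of an exceptional cyclic or
dihedral type. No convexity, pinching, nondegeneracy or index condition is
assumed. A single antiunitary symmetry with square $-1$ is enough. As an
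application, every $T>0$ is a minimal period for each superlinear Hamiltonian
on $T^*S^2$ that is even in the momentum and increases along rays from its
zero set, the zero section. The solutions are limits of boundaries of embedded
holomorphic disks, and a linking number shows that they are not iterates.
The case of the exceptional groups, which include the trivial group, is not
settled here.
\end{abstract}

\noindent{\bf Key words:} Minimal period, Superquadratic Hamiltonian system,
Star-shaped, Pseudoholomorphic curve, Linking number

\section{Introduction}

Identify $\R^4$ with $\C^2$. Given a function $H$ on $\R^4$ and a number
$T>0$, we look for nonconstant solutions of
\begin{equation}\label{1.1}
\dot x(t)=i\nabla H(x(t)),\qquad x(t+T)=x(t),\qquad t\in\R .
\end{equation}
Every such solution has minimal period $T/k$ for some positive integer $k$.
The question is whether one can achieve $k=1$. Throughout, $H$ satisfies:

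\smallskip
(H1) $H\in C^1(\R^4)\cap C^\infty(\R^4\setminus\{0\})$, $H(0)=0$, and
$\nabla H(z)\cdot z>0$ for $z\ne0$.

(H2) $H(z)=o(|z|^2)$ as $z\to0$.

(H3) There are $\mu>2$ and $r_0>0$ with $\mu H(z)\le\nabla H(z)\cdot z$ for
$|z|\ge r_0$.

\smallskip\noindent
By (H1) and (H3), the levels $\Sigma_E=H^{-1}(E)$, $E>0$, are compact and
star-shaped.

In 1978 Rabinowitz \cite{Ra} found a nonconstant solution of (\ref{1.1}) for
every $T$, in every dimension, for nonnegative $C^1$ Hamiltonians satisfying
(H2) and (H3). He asked whether $T$ can be made the minimal period, and the
positive answer became known as his conjecture.

Ambrosetti and Mancini \cite{AM} and Girardi and Matzeu \cite{GM} obtained the
first answers, under additional convexity or growth restrictions. In 1985
Ekeland and Hofer \cite{EH} proved the conjecture for strictly convex $H$. In
1997 Dong and Long \cite{DL} used the iteration theory of the Maslov-type index
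to weaken strict convexity. For reversible systems, the minimal period of brake
orbits was estimated by Zhang \cite{Zh} for semipositive $H$ and by Zhou
\cite{Zhou} for partially convex $H$. For second order systems see Long
\cite{Lo} and, for even potentials, Duan and Wu \cite{DW}.

The index method bounds the index of a minimax solution and then uses a sign
condition on $H''$ to show that an iterate would have a larger index. Without
such a condition the index need not grow under iteration. We show that in
$\R^4$ a symmetry can replace the sign condition.

\stm{Definition 1.1.} {\it Let $G=G(H)$ be the group of unitary and
antiunitary maps $g$ of $\C^2$ with $H\circ g=H$, and let $G_0$ be its subgroup
of unitary maps. We call $G$ {\rm exceptional} if $G_0$ is a finite cyclic
group acting freely on $S^3$ and every element of $G\setminus G_0$ is an
involution.}

\medskip
Unitary symmetries take solutions to solutions, and antiunitary ones do so
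after reversing time. We write
$$\qj(z_1,z_2)=(-\bar z_2,\bar z_1),$$
so that $\qj$ is antiunitary and $\qj^2=-1$. Linking numbers, denoted by $\lk$,
are taken in $\Sigma_E\cong S^3$, with orbits oriented by the flow. Our results
are as follows.

\stm{Theorem 1.1.} {\it Suppose that $H$ satisfies (H1)--(H3) and that $G(H)$
is not exceptional. Then for every $T>0$ the system (\ref{1.1}) has a solution
with minimal period $T$.}

\stm{Theorem 1.2.} {\it Suppose that $H$ satisfies (H1)--(H3) and
$H\circ\qj=H$. Then for every $T>0$ there is a solution $x$ with minimal period
$T$ such that $x(t+T/2)=-x(t)$. The orbits of $x(t)$ and of $\qj x(-t)$ are
disjoint and have linking number $1$.}

\medskip
The symmetry $\qj$ is the lift of the usual time reversal on the cotangent
bundle of the sphere. This gives the following application.

\stm{Corollary 1.1.} {\it Let $K\in C^\infty(T^*S^2)$ satisfy $K(q,0)=0$,
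$K(q,-p)=K(q,p)$, and $p\cdot\partial_pK>0$ for $p\neq0$. Assume that
$p\cdot\partial_pK\ge\nu K$ for some $\nu>1$ and all large $|p|$. Then every
$T>0$ is the minimal period of a periodic orbit of $K$.}

\stm{Remark 1.1.} These results do not prove the full conjecture in $\R^4$. We
assume smooth star-shaped levels, and Theorem 1.1 says nothing about the
exceptional groups, in particular about Hamiltonians without symmetry. The
construction of the solution (Theorem 3.1) works for every $H$ satisfying
(H1)--(H3). Symmetry is needed only to show that $k=1$.

\stm{Example 1.1.} Let $a_1,\dots,a_m$ be arbitrary smooth positive functions
on $S^3$, and let $\mu_1,\dots,\mu_m>2$. Then
$$H(z)=\sum_{l=1}^m a_l(z/|z|)\,|z|^{\mu_l}$$
satisfies (H1)--(H3). Theorem 1.1 applies if the $a_l$ are invariant under
$\qj$, or under a nonabelian subgroup of $SU(2)$ such as the quaternion group.
The levels of $H$ may be arbitrarily far from convex.

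\stm{Remark 1.2.} We stack the contact forms of the levels $\Sigma_{E(s)}$
along a long neck in $\CP^2$ and take Gromov's holomorphic line through the
origin and a point at infinity. The line depends on the path $E(s)$. By a fixed
point argument we choose the path so that $E$ increases with $s$ where a slice
of the line has Hamiltonian period above $T$, and decreases where this period is
below $T$. The Hamiltonian action of the slice is then almost monotone and
bounded, so some slice is close to a $T$-periodic solution.

The use of stretched lines in $\CP^2$ to find closed characteristics is due to
Hofer, Wysocki and Zehnder \cite{HWZ2}. Lemma 2.4 below adapts arguments of
\cite{Ho} and \cite{HWZ1}. The equation for $E(s)$ resembles the equation for
the Lagrange multiplier in Rabinowitz Floer homology \cite{CF}. For convex
domains, quaternionic symmetry and its relation to closed geodesics on surfaces
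were used by Chaidez and Tanny \cite{CT} in work on systolic inequalities.

\section{Holomorphic lines and the action of their slices}

This section prepares the proof of Theorem 3.1. It does not involve $H$.

Let $Y=S^3\subset\C^2$, let $\alpha$ be the restriction to $Y$ of
$\lambda_0=\frac12\sum_l(x_l\,dy_l-y_l\,dx_l)$, and let $\xi=\ker\alpha$. The
bundle $\xi$ is invariant under $i$. The Reeb field of $\alpha$ at
$\theta\in Y$ is $2i\theta$, and its orbits, the Hopf circles, have action
$\pi$.

\stm{Definition 2.1.} A {\it profile} is a smooth function
$F:\R\times Y\to(0,\infty)$ that equals a constant $c_-$ for $s\ll0$ and a
constant $c_+$ for $s\gg0$. Here $s$ is the coordinate on $\R$. We put
$$\Lambda=F\alpha,\qquad \eta=\partial_s\log F,\qquad
\Omega=d\Lambda-\eta\,ds\wedge\Lambda .$$
Let $R_s$ be the Reeb field of $F(s,\cdot)\alpha$. Define an almost complex
structure $J=J_F$ on $\R\times Y$ by $J\partial_s=R_s$ and $J|_\xi=i$.

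\medskip
We have $ds\circ J=-\Lambda$. The form $\Omega$ has kernel spanned by
$\partial_s$ and $R_s$. For $V=c_1\partial_s+c_2R_s+w$ with $w\in\xi$,
\begin{equation}\label{2.1}
(ds\wedge\Lambda)(V,JV)=c_1^2+c_2^2,\qquad
\Omega(V,JV)=F\,d\alpha(w,iw)\ge0 .
\end{equation}
For a constant $\kappa$,
\begin{equation}\label{2.2}
d(e^{\kappa s}\Lambda)=e^{\kappa s}\big((\kappa+\eta)\,ds\wedge\Lambda
+\Omega\big).
\end{equation}
This form is therefore nonnegative on $J$-holomorphic curves wherever
$\kappa+\eta\ge0$.

Choose an increasing diffeomorphism $\varrho:\R\to(0,\infty)$ equal to
$e^{2s/c_\pm}$ near $\pm\infty$. Identify $\R\times Y$ with
$\C^2\setminus\{0\}$ by $(s,\theta)\mapsto\varrho(s)\theta$. Then $J$ is
standard near $0$ and near infinity. It extends to
$\CP^2=\C^2\cup\ell_\infty$, and $\ell_\infty$ is $J$-holomorphic.

Choose also $\chi(s)$ with $\chi'+\eta>0$ everywhere, such that $e^\chi F$ is a
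constant multiple of $\varrho^2$ near $-\infty$ and of
$\varrho^2/(1+\varrho^2)$ near $+\infty$. Then $d(e^\chi\Lambda)$ extends to a
symplectic form on $\CP^2$ that tames $J$. The radial map
$(s,\theta)\mapsto(e^\chi F)^{1/2}\theta$ onto a punctured ball identifies it
with a multiple of the Fubini--Study form. So the following known result
applies to $J$.

\stm{Lemma 2.1.} (\cite{Gr}, \cite{Mc}; see also \cite{MS}) {\it Let $J$ be a
smooth almost complex structure on $\CP^2$ tamed by the Fubini--Study form. Two
distinct points lie on exactly one $J$-holomorphic sphere in the class of a
line. This sphere is embedded, and it depends continuously, in the $C^\infty$
topology, on $J$ and the two points. Two distinct such spheres meet in exactly
one point, transversally and positively.}

\medskip
For $\zeta\in\ell_\infty$, let $L=L(F,\zeta)$ be the sphere through $0$ and
$\zeta$. It meets $\ell_\infty$ only at $\zeta$. Put $s(0)=-\infty$. We call
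$\sigma$ {\it regular} if it is a regular value of $s$ on
$L\setminus\{0,\zeta\}$. The regular values form an open set of full measure.

\stm{Definition 2.2.} For regular $\sigma$, let $D_\sigma=D_\sigma(F,\zeta)$ be
the component of $L\cap\{s\le\sigma\}$ that contains $0$. Put
$$A(\sigma)=\int_{\partial D_\sigma}\Lambda,\qquad
B(\sigma)=\int_{\partial D_\sigma}\eta\Lambda .$$

Since $\Lambda\circ J=ds$, the form $\Lambda$ is positive on the whole oriented
boundary of $L\cap\{s\le\sigma\}$. We regard $\partial D_\sigma$ as a curve in
$Y$.

\stm{Lemma 2.2.} {\it (i) If an embedded circle lies in $L\cap\{s=\sigma\}$,
then $s\le\sigma$ on the disk that it bounds in $L\setminus\{\zeta\}\cong\C$.
In particular each $D_\sigma$ is a disk.

(ii) If $\kappa>\sup|\eta|$, then $e^{\kappa\sigma}A(\sigma)$ is nondecreasing
on the regular values. Moreover, for regular $\sigma<\tau$,
\begin{equation}\label{2.3}
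A(\tau)-A(\sigma)\ge\int_\sigma^\tau B(s)\,ds .
\end{equation}

(iii) Let $\sigma$ be regular. If $F$ depends only on $s$ in $\{s\le\sigma\}$,
then $A(\sigma)\ge\pi F(\sigma)$. If $F$ depends only on $s$ in
$\{s\ge\sigma\}$, then $A(\sigma)\le\pi F(\sigma)$.}

\medskip
{\bf Proof.} Fix $\kappa>\sup|\eta|$ and put $\omega=d(e^{\kappa s}\Lambda)$.

(i) We have $-d(d(e^{\kappa s})\circ J)=\kappa\omega$. Hence $e^{\kappa s}$ is
subharmonic on $L\setminus\{0,\zeta\}$, and it vanishes at $0$. The maximum
principle gives the first statement. If $D_\sigma$ had an inner boundary
circle, then $s$ would exceed $\sigma$ just inside that circle, which is
impossible.

(ii) By Stokes' theorem, $e^{\kappa\sigma}A(\sigma)=\int_{D_\sigma}\omega$,
which is nondecreasing. Let $t(z)$ be the infimum of the regular $\sigma$ with
$z\in D_\sigma$. Then $D_\sigma=\{t\le\sigma\}$ for regular $\sigma$. So the
distributional derivative of $e^{\kappa\sigma}A(\sigma)$ is the measure
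$t_*(\omega|_L)$.

On the union of the circles $\partial D_\sigma$ we have $t=s$. We discard the
rest of $L$ and the term $\Omega$ in (\ref{2.2}), both of which contribute
nonnegatively. Fubini's theorem gives
$$t_*(\omega|_L)\ge e^{\kappa\sigma}\big(\kappa A(\sigma)+B(\sigma)\big)\,
d\sigma .$$
Thus $A'\ge B$ as distributions. Since $A$ is continuous on the open set of
regular values, (\ref{2.3}) follows.

(iii) Where $F$ depends only on $s$, we have $\Omega=F\,d\alpha$, so
$d\alpha\ge0$ on $L$. The sphere $L$ is smooth at $0$ and transverse to
$\ell_\infty$. Therefore $L\cap\{s=\tau\}$ converges to a Hopf circle,
traversed once, as $\tau\to\pm\infty$. In the first case apply Stokes' theorem
to $\alpha$ on $D_\sigma\setminus D_\tau$ and let $\tau\to-\infty$. In the
second case apply it on $L\cap\{\sigma\le s\le\tau\}$, let $\tau\to+\infty$,
and use that $\alpha$ is positive on every circle of $L\cap\{s=\sigma\}$. \hb

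\stm{Lemma 2.3.} {\it Let $g$ be unitary or antiunitary, with
$F(s,g\theta)=F(s,\theta)$, and let $\sigma$ be regular for $L(F,\zeta)$. Then
$gD_\sigma(F,\zeta)=D_\sigma(F,g\zeta)$. If $g\zeta\ne\zeta$, then the
boundaries of $D_\sigma(F,\zeta)$ and $D_\sigma(F,g\zeta)$ are disjoint and
have linking number $1$ in $Y$.}

\medskip
{\bf Proof.} We have $g_*J=J$ if $g$ is unitary and $g_*J=-J$ if $g$ is
antiunitary. In both cases uniqueness in Lemma 2.1 gives
$gL(F,\zeta)=L(F,g\zeta)$ as sets. The first statement follows because $g$
preserves $s$. If $g\zeta\ne\zeta$, the two spheres meet only at $0$. So the
two disks, which are properly embedded in the ball $\{s\le\sigma\}$, have
intersection number $1$. This is the linking number of their boundaries. \hb

The next lemma requires no nondegeneracy. A closed Reeb orbit is allowed to be
multiply covered.

\stm{Lemma 2.4.} {\it Let $F_n$ be profiles, $\zeta_n\in\ell_\infty$, and
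$l_n\to\infty$. Let $f$ be a smooth positive function on $Y$ and let $A_*>0$.
Suppose that, uniformly on $|s|\le l_n$,
$$F_n-f\to0\ \hbox{ with all derivatives},\qquad l_n\eta_n\to0,\qquad
A_n(s)\to A_*\ \hbox{ at regular values}.$$
Then there is a closed Reeb orbit $\gamma$ of $f\alpha$ such that, along a
subsequence and after reparametrization,
$\partial D_\sigma(F_n,\zeta_n)\to\gamma$ in $C^\infty$, uniformly for regular
$|\sigma|\le1$.}

\medskip
{\bf Proof.} We often omit the index $n$. Choose regular values
$$\sigma'\in[-l_n,-l_n+1],\qquad \sigma_0\in[-l_n+4,-l_n+5],\qquad
\tau\in[l_n-3,l_n-2].$$

{\bf Step 1.} {\it The annulus $C=D_\tau\setminus{\rm int}\,D_{\sigma_0}$ lies
in $\{s\ge\sigma_0-1\}$ for large $n$, and}
\begin{equation}\label{2.4}
\int_C\Omega+\int_C|\eta|\,ds\wedge\Lambda\to0 .
\end{equation}

For regular $\sigma\in[\sigma',\tau]$, let $\hat A(\sigma)$ be the integral of
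$\Lambda$ over all of $D_\tau\cap\{s=\sigma\}$. Let $\kappa_n$ be the supremum
of $|\eta|$ on $|s|\le l_n$. Stokes' theorem for $e^{\kappa_ns}\Lambda$ on
$D_\tau\cap\{s\ge\sigma\}$ gives
$$A(\sigma)\le\hat A(\sigma)\le e^{2\kappa_nl_n}A(\tau).$$
So $\hat A\to A_*$ and $\hat A-A\to0$ uniformly. On
$D_\tau\cap\{s\ge\sigma'\}$, the integral of $|\eta|\,ds\wedge\Lambda$ is at
most $2\kappa_nl_n\sup\hat A$, which tends to $0$. By Stokes' theorem for
$\Lambda$, the integral of $\Omega$ over this set also tends to $0$.

Use the metric $(ds\wedge\Lambda+\Omega)(V,JV)$. Together with $J$, it has
uniformly bounded geometry on $|s|\le l_n$. Let $U\ne D_{\sigma_0}$ be a
component of $D_\tau\cap\{s\le\sigma_0\}$. Its slices have
$\Lambda$-integral at most $\hat A-A$. Hence the area of
$U\cap\{s\ge\sigma'\}$ tends to $0$, uniformly in $U$.

By the monotonicity lemma \cite{Si}, a holomorphic curve that passes through
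the center of a ball of fixed small radius, and has no boundary inside it, has
area bounded below by a positive constant. So for large $n$ the connected set
$U$, whose boundary is at height $\sigma_0$, cannot reach height $\sigma_0-1$.
This proves Step 1.

{\bf Step 2.} {\it Convergence of parametrizations.} Parametrize $C$
conformally by
$$u_n=(a_n,y_n):[\rho_n^-,\rho_n^+]\times\R/\Z\to\R\times Y,$$
with coordinates $(\rho,t)$, so that $a_n=\sigma_0$ at $\rho_n^-$ and
$a_n=\tau$ at $\rho_n^+$. Put $\bar a_n(\rho)=\int_0^1a_n(\rho,t)\,dt$. We have
$\partial_\rho a_n=\Lambda(\partial_tu_n)$. Stokes' theorem and (\ref{2.4})
therefore give $\bar a_n'\to A_*$ uniformly. Shift $\rho$ so that
$\bar a_n(0)=0$. Then $\rho_n^\pm\to\pm\infty$.

Let $J_*$ be the translation invariant structure associated with $f\alpha$.
Suppose that $u:\C\to\R\times Y$ is $J_*$-holomorphic with bounded gradient and
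$u^*d(f\alpha)=0$. By (\ref{2.1}), $u$ has the form $(a,x\circ b)$, where $x$
is a Reeb trajectory and $a+ib$ is entire. Its derivative is bounded, so $a+ib$
is affine.

The gradients of the $u_n$ are uniformly bounded at distance at least $1$ from
the boundary. Otherwise the usual rescaling \cite{Ho}, with translations in
$s$, and (\ref{2.4}) would produce a nonconstant map $u$ of the kind just
described. The integral of $da\wedge db$ over $\{0<a<1\}$ would be infinite.
This is impossible, because the integral of $ds\wedge\Lambda$ over the part of
$C$ in any slab of height $2$ is at most $2\sup\hat A$.

So a subsequence converges in $C^\infty_{\rm loc}(\R\times\R/\Z)$, and the lift
of the limit to $\C$ is again of this kind. Since $a$ is periodic in $t$ and
has mean $A_*\rho$, the limit is
$$(\rho,t)\mapsto(A_*\rho,\gamma(A_*t))$$
for a closed Reeb orbit $\gamma$ of action $A_*$.

{\bf Step 3.} {\it Identification of the slices.} For $|\sigma|\le1$ and large
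$n$, the set $\{a_n=\sigma\}$ contains a circle that is $C^\infty$-close to
$\{\rho=\sigma/A_*\}$, and $\partial_\rho a_n>0$ along it. Its image bounds a
disk in $L\setminus\{\zeta_n\}$ that contains $0$. By Lemma 2.2(i),
$s\le\sigma$ on this disk, while $s>\sigma$ just outside it. So for regular
$\sigma$ this disk is $D_\sigma$, and the lemma follows. \hb

\section{Proofs of Theorems 1.1 and 1.2}

Assume (H1)--(H3). For $E>0$, write
$\Sigma_E=\{f_E(\theta)^{1/2}\theta\mid\theta\in Y\}$. The function
$f_E(\theta)$ is smooth in $(E,\theta)$ and is $G$-invariant. Under this radial
parametrization $\lambda_0|_{\Sigma_E}$ becomes $\lambda_E=f_E\alpha$.
Differentiating the equation $H=E$ gives
$$h_E:=\partial_E\log f_E=\frac{2}{\nabla H(z)\cdot z}>0,\qquad
z=f_E(\theta)^{1/2}\theta .$$
Since $\lambda_0(i\nabla H)=\frac12\nabla H\cdot z$, the Hamiltonian vector
field on $\Sigma_E$ is the Reeb field of $\lambda_E$ divided by $h_E$. Hence a
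closed Reeb orbit $\gamma$ is traversed by the Hamiltonian flow in time
$\int_\gamma h_E\lambda_E$.

Put $m(E)=\pi\min f_E$ and $M(E)=\pi\max f_E$. Both are continuous and
increasing. By (H1) and (H2),
\begin{equation}\label{3.1}
M(E)\to0,\qquad m(E)/E\to\infty,\qquad \min h_E\to\infty\qquad
\hbox{as }E\to0 .
\end{equation}
By (H3),
\begin{equation}\label{3.2}
M(E)/E\to0\ \hbox{ as }E\to\infty,\qquad h_E\le\frac2{\mu E}\ \hbox{ for large
}E .
\end{equation}
Both theorems rest on the following result, which holds for any symmetry group.

\stm{Theorem 3.1.} {\it Let $T>0$ and $\zeta\in\ell_\infty$. There are
$E_\infty>0$, $G$-invariant profiles $F_n$ and regular values $\sigma_n$ such
that the curves $\partial D_{\sigma_n}(F_n,\zeta)$ converge in $C^\infty$ to a
closed Reeb orbit $\gamma$ of $\lambda_{E_\infty}$ with}
$$\int_\gamma h_{E_\infty}\lambda_{E_\infty}=T .$$

{\bf Proof.} By (\ref{3.1}) and (\ref{3.2}) we can fix $E_*>0$ such that
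$$\delta:=m(E_*)-TE_*>0,\qquad\hbox{and we have}\qquad
C_0:=\sup_{E>0}\big(M(E)-TE\big)<\infty .$$
Next fix $E_\pm$ with $0<2E_-<E_*<E_+/2$ such that
\begin{align}
&h_E\ge2T/\delta &&\hbox{for }E\le2E_-,\label{3.3}\\
&(TE+C_0+1)\,h_E\le T &&\hbox{for }E\ge E_+/2 .\label{3.4}
\end{align}
The second condition can be met because $\mu>2$. Finally fix three smooth
functions on $\R$:
\begin{itemize}
\item $\psi$, with values in $[E_-/2,2E_+]$, $0\le\psi'\le1$, and $\psi(t)=t$
on $[E_-,E_+]$;
\item $\varphi\ge0$, even, supported in $(-1,1)$, with integral $1$;
\item $\beta$, nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$.
\end{itemize}
The constants $C_1,C_2$ below do not depend on the parameters $\ve,S,v$
introduced next.

\medskip
{\bf Step 1.} {\it Profiles depending on a control.} Let $0<\ve<1$ and $S>0$.
Let ${\cal V}=C([0,S],[-1,1])$, and extend each $v\in{\cal V}$ by zero to $\R$.
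Put
$$e(s)=E_*+\ve\int_{-\infty}^s\varphi*v,\qquad E(s)=\psi(e(s)).$$
Then $|e'|\le\ve$. The function $E(s)$ equals $E_*$ for $s\le-1$, and it equals
a constant $\bar E$ for $s\ge S+1$. Define a $G$-invariant profile by
$$F_v(s,\cdot)=\begin{cases}
(1-\beta(s+3))\,m(E_*)/\pi+\beta(s+3)f_{E_*}, & s\le-2,\\
f_{E(s)}, & -2\le s\le S+2,\\
(1-\beta(s-S-2))f_{\bar E}+\beta(s-S-2)M(\bar E)/\pi, & S+2\le s\le S+3,\\
(1-\beta(s-S-3))M(\bar E)/\pi+\beta(s-S-3)M(2E_+)/\pi, & s\ge S+3 .
\end{cases}$$
Its end constants do not depend on $v$, and $\eta\ge0$ outside $[-1,S+1]$. We
apply Section 2 to $L(F_v,\zeta)$. For regular $s\in[-2,S+2]$ put
$$P(s)=\int_{\partial D_s}h_{E(s)}\lambda_{E(s)},\qquad
\Phi(s)=A(s)-TE(s),\qquad Z(s)=\psi'(e(s))\,(P(s)-T).$$
Set $Z=0$ at all other points. On $[-2,S+2]$ we have $B=E'P$. So (\ref{2.3})
gives, for regular $\sigma<\tau$ in this interval,
\begin{equation}\label{3.5}
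\Phi(\tau)-\Phi(\sigma)\ge\ve\int_\sigma^\tau Z\cdot(\varphi*v).
\end{equation}
By (\ref{2.3}), $A$ is nondecreasing on $(-\infty,-1]$ and on $[S+1,\infty)$.
We apply Lemma 2.2(iii) at regular values below $-3$, and at regular values
decreasing to $S+3$. This gives $A\ge m(E_*)$ on $[-2,-1]$ and
$A\le M(\bar E)$ on $[S+1,S+2]$. Hence
\begin{equation}\label{3.6}
\Phi\ge\delta\ \hbox{ on }[-2,-1],\qquad \Phi\le C_0\ \hbox{ on }[S+1,S+2].
\end{equation}

\medskip
{\bf Step 2.} {\it A fixed point.} Put $Q=\varphi*Z$, and define
${\cal F}:{\cal V}\to{\cal V}$ by
$${\cal F}(v)(s)=\max\{-1,\min\{1,Q(s)\}\}.$$
Keep $\ve$ and $S$ fixed in this step. The function $\eta$ is bounded uniformly
in $v$. By the first statement of Lemma 2.2(ii) and by (\ref{3.6}), the
functions $A$ and $Z$ are bounded on $[-2,S+2]$ uniformly in $v$. So the
functions ${\cal F}(v)$ are uniformly Lipschitz, and ${\cal F}$ has relatively
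compact image.

Suppose $v_n\to v$ uniformly. Then $J_{F_{v_n}}\to J_{F_v}$ in $C^\infty$, and
the spheres converge by Lemma 2.1. At every regular value $s$ of the limit
sphere, the disks $D_s$ and their boundaries converge. Thus $Z_n\to Z$ almost
everywhere, and $Q_n\to Q$ uniformly by dominated convergence. So ${\cal F}$ is
continuous.

By Schauder's theorem there is $v$ with ${\cal F}(v)=v$. We use this $v$ from
now on. It satisfies
\begin{equation}\label{3.7}
vQ=\min\{Q^2,|Q|\}\ge0\qquad\hbox{on }[0,S].
\end{equation}

\medskip
{\bf Step 3.} {\it Uniform bounds.} Since $\varphi$ is even, the integral in
(\ref{3.5}) equals $\int v\cdot\varphi*(Z1_{[\sigma,\tau]})$. The functions
$\varphi*(Z1_{[\sigma,\tau]})$ and $Q1_{[\sigma,\tau]}$ differ only within
distance $1$ of $\sigma$ or $\tau$, and there by at most $\|Z\|_\infty$.
Therefore
\begin{equation}\label{3.8}
\Phi(\tau)-\Phi(\sigma)\ge\ve\int_\sigma^\tau vQ-4\ve\|Z\|_\infty .
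\end{equation}
Let $C_1$ be the maximum of $h_E$ over $E\in[E_-/2,2E_+]$, and let $\|A\|$ be
the supremum of $A$ on $[-2,S+2]$, which is finite. Then
$\|Z\|_\infty\le T+C_1\|A\|$. By (\ref{3.6})--(\ref{3.8}),
$$\|A\|\le C_0+2E_+T+4\ve\,(T+C_1\|A\|).$$
For $\ve<1/(8C_1)$ this bounds $\|A\|$ independently of $\ve$ and $S$. So
\begin{equation}\label{3.9}
\Phi(\tau)-\Phi(\sigma)\ge\ve\int_\sigma^\tau vQ-C_2\ve
\end{equation}
for all regular $\sigma<\tau$ in $[-2,S+2]$. Combining this with (\ref{3.6}),
we obtain for small $\ve$
\begin{equation}\label{3.10}
\delta/2\le\Phi\le C_0+1\qquad\hbox{on }[-2,S+2].
\end{equation}

\medskip
{\bf Step 4.} {\it For small $\ve$ we have $e(s)\in[E_-,E_+]$ for all $s$.}
Where $e\le2E_-$, (\ref{3.3}) and $A\ge\delta/2$ give $P\ge T$, so $Z\ge0$.
Where $e\ge E_+/2$, (\ref{3.4}) and $A\le TE+C_0+1$ give $P\le T$, so $Z\le0$.

Let $4\ve\le E_-$, and suppose $e(s)\le3E_-/2$. Then $e\le2E_-$ on $[s-2,s+2]$.
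Hence $Q\ge0$ and $v\ge0$ on $[s-1,s+1]$, so $e'(s)\ge0$. In the same way
$e'(s)\le0$ whenever $e(s)\ge3E_+/4$. Since $e(-1)=E_*$, the claim follows. In
particular $E(s)=e(s)$ and $Z=P-T$ at the regular values in $[-2,S+2]$.

\medskip
{\bf Step 5.} {\it Passage to the limit.} Take $\ve=n^{-2}$ and $S=n^3$, with
$n$ large. Choose regular values $t_r\in[0,S]$ with $|t_r-rn|\le1$, for
$r=0,\dots,n^2$. By (\ref{3.10}), one interval $I=[t_r,t_{r+1}]$ satisfies
$$\Phi(t_{r+1})-\Phi(t_r)\le(C_0+1)\,n^{-2}.$$
By (\ref{3.7}) and (\ref{3.9}), the oscillation of $\Phi$ on $I$ is
$O(n^{-2})$, and
$$\int_IvQ\le C_0+1+C_2 .$$
So there are points $s_n$ in the middle third of $I$ with $Q(s_n)\to0$.

Pass to a subsequence along which $E(s_n)\to E_\infty\in[E_-,E_+]$. All
derivatives of $E(s)$ are $O(n^{-2})$, so $E(s)\to E_\infty$ uniformly on $I$.
Along a further subsequence, $A=\Phi+TE$ converges uniformly on $I$ to a
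constant $A_*\ge\delta/2$. After translation by $s_n$, the profiles satisfy the
hypotheses of Lemma 2.4 with $l_n=n/4$ and $f=f_{E_\infty}$. Hence the curves
$\partial D_s$ with $|s-s_n|\le1$ converge uniformly to a closed Reeb orbit
$\gamma$ of $\lambda_{E_\infty}$. It follows that
$$0=\lim_{n\to\infty}Q(s_n)=\lim_{n\to\infty}\big(\varphi*(P-T)\big)(s_n)
=\int_\gamma h_{E_\infty}\lambda_{E_\infty}-T .$$
Any regular $\sigma_n$ with $|\sigma_n-s_n|\le1$ now has the required property.
\hb

The orbit $\gamma$ in Theorem 3.1 is a $k$-fold cover of a simple closed orbit
$\Gamma\subset Y$. The corresponding solution of (\ref{1.1}) has minimal period
$T/k$. Each $g\in G$ maps $\Gamma$ onto a simple closed orbit $g\Gamma$ of the
same level, which we orient by the Reeb flow.

\stm{Lemma 3.1.} {\it Let $g\in G$. If $g\zeta=\zeta$, then $g\Gamma=\Gamma$.
If $g\Gamma\ne\Gamma$, then $k=1$ and $\lk(\Gamma,g\Gamma)=1$.}

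\medskip
{\bf Proof.} Write $\Gamma_n=\partial D_{\sigma_n}(F_n,\zeta)$ and
$\Gamma_n'=\partial D_{\sigma_n}(F_n,g\zeta)$. By Lemma 2.3,
$\Gamma_n'=g\Gamma_n$ as sets. If $g\zeta=\zeta$, then $g\Gamma_n=\Gamma_n$,
and in the limit $g\Gamma=\Gamma$.

Suppose $g\Gamma\ne\Gamma$. Then $g\zeta\ne\zeta$. The two orbits are disjoint,
so they have disjoint tubular neighborhoods. The curves $\Gamma_n$ and
$\Gamma'_n$, like the orbits, are oriented so that $\alpha$ is positive on
them. For large $n$ they lie in the respective neighborhoods, where they are
homologous to $k\,\Gamma$ and $k\,g\Gamma$. By Lemma 2.3,
$$1=\lk(\Gamma_n,\Gamma_n')=k^2\,\lk(\Gamma,g\Gamma).$$
Hence $k=1$ and $\lk(\Gamma,g\Gamma)=1$. \hb

{\bf Proof of Theorem 1.1.} We distinguish three cases.

{\bf Case I.} {\it $G_0$ does not act freely on $Y$.} Then the fixed space of
some element of $G_0$ is a complex line $V$, and the flow preserves $V$. The
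circle $V\cap\Sigma_E$ is a periodic orbit. Its action
$a(E)=\int_{V\cap Y}\lambda_E$ lies in $[m(E),M(E)]$, and its minimal period is
$\int_{V\cap Y}h_E\lambda_E=a'(E)$. By (\ref{3.1}) and (\ref{3.2}), the
function $a(E)-TE$ attains a positive maximum on $(0,\infty)$. At that point
$a'(E)=T$.

{\bf Case II.} {\it $G_0$ acts freely and is infinite.} Being a closed subgroup
of $U(2)$, it contains a circle group. Apply Theorem 3.1 with $\zeta$ fixed by
this circle group. By Lemma 2.3, each $\partial D_{\sigma_n}$ is invariant
under the circle group, so it is one of its orbits. The action is free, so a
limit of such orbits is again an orbit, traversed once. Hence $k=1$.

{\bf Case III.} {\it $G_0$ acts freely and is finite.} Apply Theorem 3.1 with
any $\zeta$, and suppose that $k\ge2$. By Lemma 3.1, $\Gamma$ is invariant
under $G$. The finite group $G_0$ acts freely on the circle $\Gamma$, so it is
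cyclic. Each $g\in G\setminus G_0$ reverses the orientation of $\Gamma$, so it
has a fixed point there. Then $g^2\in G_0$ has a fixed point in $Y$, and
$g^2=1$. Thus $G$ is exceptional, contrary to the hypothesis. Hence $k=1$. \hb

{\bf Proof of Theorem 1.2.} Apply Theorem 3.1 with any $\zeta$. If
$\qj\Gamma=\Gamma$, then $\qj$ reverses the orientation of $\Gamma$ and has a
fixed point on it. This contradicts $\qj^2=-1$. So Lemma 3.1 gives $k=1$ and
$\lk(\Gamma,\qj\Gamma)=1$.

The element $-1=\qj^2$ of $G$ fixes $\zeta$, so $-\Gamma=\Gamma$ by the same
lemma. It acts on $\Gamma$ as a free involution commuting with the flow.
Therefore it is the shift by half the minimal period. \hb

{\bf Proof of Corollary 1.1.} Regard $z=z_1+z_2\qj$ as a quaternion. The complex
structure and the map $\qj$ are then the left multiplications by $\qi$ and
$\qj$. View $T^*S^2$ as the set of pairs $(q,p)$ of imaginary quaternions with
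$|q|=1$ and $q\cdot p=0$. The map
$$\Pi(z)=\big(|z|^{-2}\,\bar z\,\qj\,z,\ -\bar z\,\qk\,z\big)$$
is a double cover from $\C^2\setminus\{0\}$ onto the complement of the zero
section, with deck transformation $-1$. Evaluating on the vectors
$z,\qi z,\qj z,\qk z$ shows that $\Pi^*(p\cdot dq)=4\lambda_0$. Moreover
$|p|=|z|^2$, and $\Pi(\qj z)=(q,-p)$ when $\Pi(z)=(q,p)$.

Put $H=\frac14K\circ\Pi$ and $H(0)=0$. Then $\Pi$ maps the flow of $H$ to the
flow of $K$, and $H\circ\qj=H$. Since $K$ is smooth, even in $p$ and zero on
the zero section, we have $H=O(|z|^4)$ and $\nabla H=O(|z|^3)$ near $0$. Also
$\nabla H\cdot z=\frac12\,p\cdot\partial_pK$. So (H1)--(H3) hold with
$\mu=2\nu$.

Theorem 1.2 gives a solution $x$ with minimal period $2T$ and $x(t+T)=-x(t)$.
Then $\Pi\circ x$ is an orbit of $K$ with minimal period $T$. \hb

\end{document}
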